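\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Triv}{Triv}
\newcommand{\modcat}{\operatorname{mod}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Kb}{\mathrm K^{\mathrm b}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
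\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Fields of definition and derived equivalences]
{Unbounded fields of definition in a derived equivalence class of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E35; Secondary 16G10, 18G80, 20C20}
\keywords{Derived equivalence, field of definition, Morita--Frobenius number, spherical twist, silting mutation, exceptional sequence}

\begin{abstract}
Let $k$ be an algebraically closed field with prime field $F$. We construct a split finite-dimensional $F$-algebra whose scalar extension to $k$ is derived equivalent to algebras requiring fields of definition of arbitrarily large degree over $F$. It can be chosen symmetric, or of finite global dimension. Thus rationality, which Chuang and Kessar showed to be preserved by perverse equivalences, is not a derived invariant. In positive characteristic, the Morita--Frobenius number is unbounded on a single derived equivalence class. The proof combines spherical twists indexed by roots of unity with orbit lengths under a field automorphism. The same invariant gives infinitely many mutation classes of silting complexes, and of full exceptional sequences, even modulo autoequivalences.
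\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rickard's Morita theory \cite{Ri89a} describes the algebras derived equivalent to a given algebra as the endomorphism algebras of its tilting complexes. Much is known about what these algebras have in common: the center, the Grothendieck group and Hochschild cohomology are all preserved. Less is known about the field needed to write down their structure constants.

This field matters in modular representation theory. For an automorphism $\sigma$ of the ground field and an algebra $B$, let $o_\sigma(B)$ be the least $m\geq1$ such that $B$ is Morita equivalent to its twist by $\sigma^m$. When $\sigma$ is the Frobenius map, this is the \emph{Morita--Frobenius number} of $B$. Kessar \cite{Ke04} showed that Donovan's conjecture amounts to bounding the Cartan invariants and the Morita--Frobenius numbers of the blocks with a given defect group; see also \cite{BK07,EL22}. Brou\'e's conjecture predicts that a block with abelian defect group is derived equivalent to its Brauer correspondent, whose Morita--Frobenius number is bounded in terms of that group. One would like to carry such a bound across a derived equivalence.

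\begin{question}\label{q:main}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and suppose that $A$ has a split form over a subfield $F$. Is every algebra derived equivalent to $A$ defined over $F$? If not, is there a finite extension of $F$ over which they are all defined?
\end{question}

The answer is positive for equivalences obtained by iterated mutation. Chuang and Kessar \cite{CK18} proved that perverse equivalences preserve rationality, and used this to connect the conjectures of Brou\'e and Donovan. In general, the rigidity of tilting complexes \cite{HS01} shows that each algebra in the class is defined over some finite extension of $F$, but it gives no bound on the degree. To our knowledge, both parts of Question~\ref{q:main} have remained open. We answer both in the negative.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field with prime field $F$. There are an automorphism $\sigma$ of $k$, equal to the Frobenius map in positive characteristic, and a finite-dimensional $k$-algebra $A$ with a split $F$-form, such that the following holds. For every sufficiently large prime $\ell$, there is a basic $k$-algebra $B_\ell$ derived equivalent to $A$ with
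\[
o_\sigma(B_\ell)=\ell .
\]
In particular, $B_\ell$ is not Morita equivalent to an algebra defined over a field of degree less than $\ell$ over $F$. There is such an $A$ of finite global dimension, and there is such an $A$ which is symmetric.
\end{theorem}

Orbit lengths also separate mutation classes. Dugas \cite{Du} constructed algebras whose silting complexes are not connected by mutation. Chang, Haiden and Schroll \cite{CHS} disproved the conjecture of Bondal and Polishchuk \cite{BP93} that shifts and mutations act transitively on full exceptional sequences. One may try to restore transitivity by allowing autoequivalences as well. This fails, and it fails with infinitely many classes.

\begin{theorem}\label{thm:mutation}
Let $k$ be algebraically closed.
\begin{enumerate}
\item For either algebra $A$ constructed in Theorem~\ref{thm:main}, the basic silting complexes over $A$ form infinitely many classes under mutations and $k$-linear triangle autoequivalences.
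\item There is a finite-dimensional $k$-algebra of finite global dimension whose bounded derived category has infinitely many classes of full exceptional sequences under shifts, mutations and $k$-linear triangle autoequivalences.
\end{enumerate}
\end{theorem}

The method comes from the work of Chang and Tang \cite{CT26} on Auslander--Reiten quivers. They twist a one-parameter family of modules by field automorphisms and choose parameters whose orbits have large prime length. A uniform bound then shows that this prime is an invariant of a connected component. We use the same scheme, with two changes. Tilting complexes do not move in families, so the parameters must be isolated points. Also, the uniform bound comes from the number of components of an automorphism group, rather than from the number of neighbors of a vertex.

There are two steps. In Section~\ref{sec:spherical} we find one algebra with an exceptional object for every root of unity $\zeta\neq1$. These objects give autoequivalences $T_\zeta$ of the derived category of a symmetric algebra. An autoequivalence does not change the algebra, so in Section~\ref{sec:algebras} we use a theorem of Hu and Xi \cite{HX13} to record $T_\zeta$ in the multiplication of a larger algebra.

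Spherical twists are due to Seidel and Thomas \cite{ST01} and to Rouquier and Zimmermann \cite{RZ03}. Dugas \cite{Du} observed that mutation preserves invariance under an algebra automorphism, and that a spherical twist can destroy it. Section~\ref{sec:mutation} uses the semilinear form of his observation. That connected automorphism groups fix rigid objects is the principle behind \cite{HS01}.

We do not claim that our symmetric algebras are blocks of finite groups, and Donovan's conjecture is not affected. Theorem~\ref{thm:main} shows that a proof of its rationality part cannot rest only on the existence of a derived equivalence between symmetric algebras.

Section~\ref{sec:prelim} contains notation and quoted results, and Section~\ref{sec:orbits} contains the uniform bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algebras}, and Theorem~\ref{thm:mutation} in Section~\ref{sec:mutation}.

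\section{Preliminaries}\label{sec:prelim}

From now on, $k$ is algebraically closed with prime field $F$. Algebras are finite-dimensional over $k$, modules are finite-dimensional left modules, and $D=\Hom_k(-,k)$. Unadorned tensor products are over $k$. Morita and derived equivalences are $k$-linear. We write $\Hom^i(X,Y)=\Hom(X,Y[i])$ and $\Hom^*=\bigoplus_i\Hom^i$. A module $V$ is \emph{rigid} if $\Ext^1(V,V)=0$.

\subsection{Field automorphisms}

\subsubsection{Twists of algebras}
Let $\tau\in\Aut(k)$. A ring automorphism $\alpha$ of an algebra $B$ is \emph{$\tau$-semilinear} if $\alpha(\lambda b)=\tau(\lambda)\alpha(b)$ for $\lambda\in k$ and $b\in B$. The twist ${}^\tau B$ is the ring $B$ with $\lambda$ acting as $\tau^{-1}(\lambda)$. Morita equivalent basic algebras are isomorphic. Hence a basic algebra $B$ has a $\tau^m$-semilinear automorphism exactly when $o_\tau(B)$ divides $m$.

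If $B$ is Morita equivalent to an algebra defined over a subfield $L$ with $[L:F]<\infty$, then
\begin{equation}\label{eq:degree}
o_\tau(B)\leq[L:F].
\end{equation}
Indeed, $\tau$ permutes the embeddings of $L$ in $k$, so $\tau^m$ fixes $L$ pointwise for some $1\leq m\leq[L:F]$.

Let $B$ be basic, with a complete set $e_1,\dots,e_r$ of primitive orthogonal idempotents. Any two such sets are conjugate up to order. After composition with an inner automorphism, a $\tau$-semilinear automorphism therefore permutes the $e_i$. Taking a power gives
\begin{equation}\label{eq:fix}
\text{a $\tau^{r!}$-semilinear automorphism fixing every $e_i$.}
\end{equation}

\subsubsection{Twists of modules}
For a module or complex $V$, let ${}^\alpha V$ be $V$ with $b$ acting as $\alpha^{-1}(b)$. If $\alpha$ is $\tau$-semilinear, then the functor $\Phi={}^\alpha(-)$ is $\tau$-semilinear, meaning that $\Phi(\lambda f)=\tau(\lambda)\Phi(f)$.

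If $B=k\otimes_FB_0$, we write $\tau$ also for $\tau\otimes1$. The form $B_0$ is \emph{split} if $B_0/\rad B_0$ is a product of matrix algebras over $F$. Twisting by $\tau$ is defined in the same way for sheaves on a variety defined over $F$. It commutes with all functors obtained from $F$ by scalar extension.

\subsubsection{Roots of unity with prime orbits}\label{subsub:sigma}
We fix $\sigma\in\Aut(k)$ such that, for every prime $\ell$, some root of unity has a $\sigma$-orbit of length $\ell$. In characteristic $p$, take the Frobenius map and an element of $\mathbb F_{p^\ell}\setminus\mathbb F_p$. In characteristic zero, choose an automorphism of the maximal cyclotomic field which raises the $\ell^2$-th roots of unity to the power $1+\ell$ for every $\ell$, and extend it to $k$. A primitive $\ell^2$-th root of unity then has an orbit of length $\ell$.

\subsection{Three constructions}
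Each of the following preserves the existence of a split $F$-form, provided that the data are defined over $F$.

\subsubsection{One-point extensions}\label{subsub:ope}
For a $B$-module $M$, let $B[M]=\left(\begin{smallmatrix}B&M\\0&k\end{smallmatrix}\right)$. It has finite global dimension if $B$ does, and $\Db(\modcat B)$ is a full subcategory of $\Db(\modcat B[M])$. The new indecomposable projective $P_\omega$ has radical $M$, and $I=P_\omega/M$ is simple and injective. Both have $\Hom^*$-endomorphism algebra $k$. For $E\in\Db(\modcat B)$ we have, naturally in $E$,
\begin{equation}\label{eq:ope}
\Hom^*(P_\omega,E)=0=\Hom^*(E,I),\qquad
\Hom^{i+1}(I,E)\simeq\Hom^i(M,E).
\end{equation}

\subsubsection{Trivial extensions}\label{subsub:triv}
The algebra $\Triv B=B\ltimes DB$ is symmetric, with symmetrizing form $(b,f)\mapsto f(1)$. Derived equivalent algebras have derived equivalent trivial extensions \cite[Theorem~3.1]{Ri89b}. For $X,X'\in\Kb(\proj B)$, adjunction and Serre duality give
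\begin{equation}\label{eq:triv}
\Hom^i(\Triv B\otimes_BX',\Triv B\otimes_BX)\simeq
\Hom^i(X',X)\oplus D\Hom^{-i}(X,X').
\end{equation}
For $X=X'$ and $i=0$, the second summand is an ideal of square zero.

\subsubsection{Auslander's generator}\label{subsub:adr}
Let $M_B$ be the direct sum of the pairwise nonisomorphic nonzero modules $P/\rad^iP$, with $P$ indecomposable projective. The basic algebra $\End_B(M_B)^{\op}$ is quasi-hereditary \cite{DR89}, and hence of finite global dimension.

Over a quasi-hereditary algebra, the standard modules can be ordered into a full exceptional sequence. The Ext-projective objects in their extension closure are exactly the projective modules; see \cite{DR92}.

\subsection{Derived equivalences}
Let $W$ be a bounded complex of $C$-bimodules. Suppose that $W$ is a tilting complex of left modules and that right multiplication identifies $C$ with $\End(W)^{\op}$. Then $W\otimes^{\mathbf L}_C-$ is an autoequivalence of $\Db(\modcat C)$; see \cite{Ri91}.

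If $C$ is self-injective, its stable module category is the quotient $\Db(\modcat C)/\Kb(\proj C)$ by \cite[Theorem~2.1]{Ri89b}. We call two complexes \emph{stably isomorphic} if they are isomorphic in this quotient. Every bounded complex is stably isomorphic to a module without projective summands, which is unique up to isomorphism.

The next statement is the self-injective case of the main result of Hu and Xi, for the admissible set $\{0\}$.

\begin{theorem}[\cite{HX13}]\label{thm:hx}
Let $C$ be a self-injective $k$-algebra, and let $G$ be a $k$-linear triangle autoequivalence of $\Db(\modcat C)$. If $X$ and $Y$ are modules and $Y$ is stably isomorphic to $GX$, then $\End_C(C\oplus X)^{\op}$ and $\End_C(C\oplus Y)^{\op}$ are derived equivalent.
\end{theorem}

\section{Rigid modules and orbit lengths}\label{sec:orbits}

In this section $C$ is any algebra defined over $F$. Let $c(C)$ be the number of connected components of the linear algebraic group $\Aut_k(C)$.

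\subsection{A uniform bound}

\begin{lemma}\label{lem:bound}
If $V$ is a rigid $C$-module, then the modules ${}^gV$ with $g\in\Aut_k(C)$ lie in at most $c(C)$ isomorphism classes.
\end{lemma}

\begin{proof}
Identify $V$ with $k^d$. Then $g\mapsto{}^gV$ is a morphism from $\Aut_k(C)$ to the variety of $C$-module structures on $k^d$. Each ${}^gV$ is rigid, so its $\mathrm{GL}_d$-orbit is open by Voigt's lemma \cite[Section~1]{Ga75}. The preimages of these orbits partition $\Aut_k(C)$ into open sets. Each of them is therefore a union of connected components.
\end{proof}

\begin{lemma}\label{lem:semilinear}
Let $V$ be a rigid $C$-module whose isomorphism class has a $\sigma$-orbit of prime length $\ell>c(C)$. If ${}^\beta V\simeq V$ for a $\sigma^m$-semilinear automorphism $\beta$ of $C$, then $\ell$ divides $m$.
\end{lemma}

\begin{proof}
For $j\geq1$, write $\beta^j=g_j\sigma^{jm}$ with $g_j\in\Aut_k(C)$. Since ${}^{\beta^j}V\simeq V$, we have
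\[
{}^{\sigma^{jm}}V\simeq{}^{g_j^{-1}}V .
\]
By Lemma~\ref{lem:bound}, these modules lie in at most $c(C)$ isomorphism classes. If $\ell$ did not divide $m$, they would lie in exactly $\ell$ classes.
\end{proof}

\subsection{Orbit lengths of algebras}

\begin{proposition}\label{prop:transfer}
Let $B$ be a basic algebra with $r$ simple modules, and let $e,f\in B$ be orthogonal idempotents with $eBe=C$. Suppose that the $C$-module $V=eBf$ is rigid and has a $\sigma$-orbit of prime length $\ell>\max\{r,c(C)\}$. If $B$ has a $\sigma^m$-semilinear automorphism, then $\ell$ divides $m$.
\end{proposition}

\begin{proof}
Refine $e$, $f$ and $1-e-f$ into primitive idempotents. By \eqref{eq:fix}, there is a $\sigma^{m\cdot r!}$-semilinear automorphism $\beta$ of $B$ fixing $e$ and $f$. It restricts to an automorphism of $C$ and to a bijection of $V$ with $\beta(av)=\beta(a)\beta(v)$. Thus ${}^\beta V\simeq V$. Lemma~\ref{lem:semilinear} gives $\ell\mid m\cdot r!$, and $\ell$ does not divide $r!$.
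\end{proof}

\section{Spherical twists indexed by roots of unity}\label{sec:spherical}

The letters $\zeta,\zeta'$ will denote roots of unity in $k$ different from $1$. If $\zeta$ has order $n$, then $n$ is nonzero in $k$, so $\zeta$ is a simple root of $t^n-1$.

\subsection{A pencil of curves}
Let $Z=\PP^1\times\PP^1\times\PP^1$, with coordinates $(x_0:x_1)$, $(y_0:y_1)$ and $(t_0:t_1)$, and put $t=t_1/t_0$. Define $\cM$ by the exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow\cO(-2,-2,-1)\xrightarrow{\ s\ }\cO\longrightarrow\cM\longrightarrow0,
\end{equation}
where
\[
s=(x_0y_1-x_1y_0)(t_0x_0y_1-t_1x_1y_0).
\]
For $\zeta$ of order $n$, let
\[
\cE_\zeta=\cO(n-2,-n-2)\boxtimes\cO_\zeta ,
\]
a line bundle on the fiber $t=\zeta$. By the K\"unneth formula, $\Hom^*(\cE_\zeta,\cE_\zeta)$ has a basis $1,\xi$ with $\xi$ of degree one. For $\zeta'\neq\zeta$ the supports are disjoint, so $\Hom^*(\cE_{\zeta'},\cE_\zeta)=0$.

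\begin{lemma}\label{lem:jump}
The space $\Ext^i(\cM,\cE_\zeta)$ is one-dimensional for $i=1,2$ and zero otherwise. Composition with $\xi$ maps $\Ext^1(\cM,\cE_\zeta)$ isomorphically onto $\Ext^2(\cM,\cE_\zeta)$.
\end{lemma}

\begin{proof}
For $j=1,2$, put $R_j=k[t]/(t-\zeta)^j$ and $\cE^{(j)}=\cO(n-2,-n-2)\boxtimes R_j$. Let $Q$ be the zero scheme of $s$ in $\PP^1\times\PP^1\times\operatorname{Spec}R_j$. By \eqref{eq:M},
\[
\Ext^i(\cM,\cE^{(j)})\simeq H^{i-1}(Q,\cO(n,-n)).
\]

The scheme $Q$ is the union of
\[
Q'=\{x_0y_1=x_1y_0\}\qquad\text{and}\qquad Q''=\{x_0y_1=tx_1y_0\}.
\]
Since $t$ and $t-1$ are units in $R_j$, both are projective lines over $R_j$. They meet transversally in the two sections $p_0=\{x_1=y_1=0\}$ and $p_1=\{x_0=y_0=0\}$. Hence there is an exact sequence
\[
0\longrightarrow\cO_Q\longrightarrow\cO_{Q'}\oplus\cO_{Q''}\longrightarrow\cO_{p_0}\oplus\cO_{p_1}\longrightarrow0 .
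\]

The bundle $\cO(n,-n)$ is trivial on each line. On $Q'$ it is generated by $(x_0/y_0)^n=(x_1/y_1)^n$, and on $Q''$ by $(x_0/y_0)^n=t^n(x_1/y_1)^n$. Trivialize it at $p_i$ by $(x_i/y_i)^n$. Its cohomology on $Q$ is then the kernel and cokernel of
\[
\begin{pmatrix}1&-1\\1&-t^n\end{pmatrix}:R_j^2\longrightarrow R_j^2 .
\]
These are the kernel and cokernel of $t^n-1$ on $R_j$. Since $\zeta$ is a simple root, both have dimension one for $j=1$ and for $j=2$. The case $j=1$ is the first assertion.

We may take $\xi$ to be the class of $0\to\cE_\zeta\to\cE^{(2)}\to\cE_\zeta\to0$. In the exact sequence
\[
0\to\Ext^1(\cM,\cE_\zeta)\to\Ext^1(\cM,\cE^{(2)})\to\Ext^1(\cM,\cE_\zeta)\xrightarrow{\ \xi\ }\Ext^2(\cM,\cE_\zeta),
\]
all four spaces have dimension one. The first map is therefore bijective, and so is the last.
\end{proof}

\subsection{Exceptional objects}
The bundle $\mathcal T=\bigoplus_{a,b,c\in\{1,2\}}\cO(-a,-b,-c)$ is tilting \cite{Be78}. The algebra $H=\End(\mathcal T)^{\op}$ is the tensor product of three Kronecker algebras, and $\mathbf R\!\Hom(\mathcal T,-)$ identifies $\Db(\operatorname{coh}Z)$ with $\Db(\modcat H)$.

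For $a,b,c\geq1$, neither $\cO(a,b,c)$ nor $\cO(a-2,b-2,c-1)$ has higher cohomology. By \eqref{eq:M}, the sheaf $\cM$ therefore corresponds to an $H$-module $M$. Put
\[
R=H[M].
\]
This basic algebra has finite global dimension and a split $F$-form, and it does not depend on $\zeta$.

Let $E_\zeta\in\Db(\modcat H)$ correspond to $\cE_\zeta$. By \eqref{eq:ope} and Lemma~\ref{lem:jump}, the space $\Hom^*(I[-2],E_\zeta)$ has a basis $\varphi,\xi\varphi$, in degrees $0$ and $1$. Define $X_\zeta\in\Db(\modcat R)$ by a triangle
\begin{equation}\label{eq:X}
I[-2]\xrightarrow{\ \varphi\ }E_\zeta\longrightarrow X_\zeta\longrightarrow I[-1].
\end{equation}
The map $\varphi$ is unique up to a scalar, and ${}^\sigma\cE_\zeta\simeq\cE_{\sigma(\zeta)}$. Hence ${}^\sigma X_\zeta\simeq X_{\sigma(\zeta)}$.

\begin{lemma}\label{lem:exceptional}
The space $\Hom^*(X_{\zeta'},X_\zeta)$ is one-dimensional. It lies in degree $0$ if $\zeta'=\zeta$, and in degree $2$ otherwise.
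\end{lemma}

\begin{proof}
Applying $\Hom^*(I[-2],-)$ to \eqref{eq:X} shows that $\Hom^*(I[-2],X_\zeta)$ is one-dimensional. It lies in degree one and is spanned by the image of $\xi\varphi$. By \eqref{eq:ope}, we also have $\Hom^*(E_{\zeta'},X_\zeta)\simeq\Hom^*(E_{\zeta'},E_\zeta)$. The triangle for $\zeta'$ now gives a long exact sequence
\[
\cdots\to\Hom^i(X_{\zeta'},X_\zeta)\to\Hom^i(E_{\zeta'},E_\zeta)\to\Hom^i(I[-2],X_\zeta)\to\cdots .
\]
If $\zeta'\neq\zeta$, the middle term vanishes, which leaves one class in degree $2$. If $\zeta'=\zeta$, the right-hand map sends $\xi$ to the image of $\xi\varphi$, which leaves only the identity.
\end{proof}

\subsection{The twists}
Put $\Lambda=\Triv R$, and let $S_\zeta$ be the minimal complex of projective modules representing $\Lambda\otimes^{\mathbf L}_RX_\zeta$. Equation \eqref{eq:triv} and Lemma~\ref{lem:exceptional} give
\begin{equation}\label{eq:S}
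\begin{aligned}
\Hom^*(S_\zeta,S_\zeta)&\simeq k[\varepsilon]/(\varepsilon^2)&&\text{in degree }0,\\
\Hom^*(S_{\zeta'},S_\zeta)&\simeq k[2]\oplus k[-2]&&\text{for }\zeta'\neq\zeta .
\end{aligned}
\end{equation}
Write $\cHom$ for the complex of homomorphisms between two complexes. For a bounded complex $P$ of $\Lambda$-modules, define
\[
T_\zeta P=\cone\bigl(\cHom(S_\zeta,P)\otimes S_\zeta\longrightarrow P\bigr).
\]
Equivalently, $T_\zeta=W_\zeta\otimes_\Lambda-$, where $W_\zeta=\cone(S_\zeta\otimes\cHom(S_\zeta,\Lambda)\to\Lambda)$. The terms of $W_\zeta$ are bimodules which are projective on each side. Minimal complexes are unique up to isomorphism, so
\begin{equation}\label{eq:equivariant}
{}^\sigma W_\zeta\simeq W_{\sigma(\zeta)} .
\end{equation}

The next lemma is the theorem on spherical twists \cite{ST01,RZ03}, in dimension zero. We give the argument because we need it for homotopy categories.

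\begin{lemma}\label{lem:twist}
Let $\mathcal X\subseteq\modcat\Lambda$ be an additive subcategory containing the projective modules. Then $T_\zeta$ is an autoequivalence of $\Kb(\mathcal X)$, and $T_\zeta S_\zeta\simeq S_\zeta[1]$.
\end{lemma}

\begin{proof}
Omit the index $\zeta$. Composing the alternating sum of Hattori--Stallings traces with the symmetrizing form gives a chain map $\tr:\cHom(S,S)\to k$. Since $\Lambda$ is symmetric, the pairing
\[
\cHom(P,S)\otimes\cHom(S,P)\longrightarrow k,\qquad u\otimes g\longmapsto\tr(ug),
\]
is perfect for every bounded complex $P$. The symmetrizing form vanishes on $R$, so $\tr(1_S)=0$. By \eqref{eq:S}, the induced map $\cHom(S,S)/k1_S\to k$ is a quasi-isomorphism. It follows that $TS\simeq S[1]$. It also follows that, for every $Q$, the composite
\[
\theta:\cHom(S,TQ)\longrightarrow\cHom(S,Q)\otimes\cHom(S,S)[1]\xrightarrow{1\otimes\tr}\cHom(S,Q)[1]
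\]
is a quasi-isomorphism.

By the definition of $TP$, the complex $\cHom(TP,TQ)$ is the mapping fiber of
\[
\cHom(P,TQ)\longrightarrow\cHom_k\bigl(\cHom(S,P),\cHom(S,TQ)\bigr).
\]
Composing with $\theta$ gives a quasi-isomorphism from $\cHom(TP,TQ)$ to the mapping fiber of
\[
\psi:\cHom(P,TQ)\longrightarrow\cHom_k\bigl(\cHom(S,P),\cHom(S,Q)[1]\bigr).
\]
The map $\psi$ is the projection onto $\cHom(S,Q)\otimes\cHom(P,S)[1]$, followed by the isomorphism given by the pairing. So $\psi$ is surjective with kernel $\cHom(P,Q)$, and the inclusion of this kernel in the mapping fiber is a quasi-isomorphism. Since $\tr(1_S)=0$, that inclusion is the composite of $f\mapsto Tf$ with the preceding quasi-isomorphism. Thus $T$ is fully faithful.

Its essential image is a triangulated subcategory containing $S$ and every $TP$. By the triangle defining $TP$, it contains every $P$.
\end{proof}

In particular, $U_\zeta=T_\zeta\Lambda$ is a tilting complex. The following lemma distinguishes these complexes by total dimensions alone.

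\begin{lemma}\label{lem:distinct}
If $\zeta\neq\zeta'$, then there is $P\in\{S_\zeta,S_{\zeta'}\}$ with
\[
\dim\Hom^*(P,U_\zeta)\neq\dim\Hom^*(P,U_{\zeta'}).
\]
\end{lemma}

\begin{proof}
Write $S,U$ and $S',U'$ for the objects attached to $\zeta$ and $\zeta'$. Put $h=\dim\Hom^*(S,\Lambda)$ and $h'=\dim\Hom^*(S',\Lambda)$. Lemma~\ref{lem:twist} gives $\dim\Hom^*(S,U)=h$. Let $\rho\leq h$ be the rank of the composition map
\[
\mu:\Hom^*(S',\Lambda)\otimes\Hom^*(S,S')\longrightarrow\Hom^*(S,\Lambda).
\]
The triangle defining $U'$ and \eqref{eq:S} give
\[
\dim\Hom^*(S,U')=2h'+h-2\rho .
\]

Suppose that the lemma fails. Then $\rho=h'$, so $h'\leq h$. By symmetry $h=h'$. Hence $\mu$ is surjective, and so is the map obtained by interchanging $S$ and $S'$. Every morphism $S\to\Lambda[i]$ is therefore a sum of composites
\[
S\longrightarrow S'[\pm2]\longrightarrow S[j]\longrightarrow\Lambda[i].
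\]
By \eqref{eq:S}, the morphism $S\to S[j]$ occurring here vanishes unless $j=0$. It is not invertible, since $S'$ is indecomposable and $S$ is not a shift of $S'$. Thus
\[
\Hom^*(S,\Lambda)=\Hom^*(S,\Lambda)\,\varepsilon ,
\]
and this space is zero because $\varepsilon^2=0$. This is impossible for the nonzero perfect complex $S$.
\end{proof}

\section{Derived equivalent algebras}\label{sec:algebras}

The functor $T_\zeta$ acts trivially on the objects of the stable category of $\Lambda$, because $S_\zeta$ is perfect. We make it visible by tensoring with a second symmetric algebra.

\subsection{Rigid modules from twists}
Let $N$ be the path algebra of $1\rightleftarrows2$ modulo the paths of length three. It is symmetric. Let $L$ be the simple module at the vertex $1$. Its minimal projective resolution has terms $P_1,P_2,P_2,P_1$, repeated with period four. For $i\geq0$ we thus have
\begin{equation}\label{eq:ext}
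\dim\Ext^i_N(L,L)=
\begin{cases}1,&i\equiv0,3\pmod4,\\0,&i\equiv1,2\pmod4.\end{cases}
\end{equation}

Put $C=\Lambda\otimes N$, a basic symmetric algebra with a split $F$-form. By Lemma~\ref{lem:twist} and the K\"unneth formula, $W_\zeta\otimes N$ is a tilting complex whose endomorphism algebra is identified with $C^{\op}$ by right multiplication. Hence
\[
G_\zeta=W_\zeta\otimes_\Lambda-
\]
is an autoequivalence of $\Db(\modcat C)$. Let $V_\zeta$ be the $C$-module without projective summands which is stably isomorphic to $G_\zeta(\Lambda\otimes L)=U_\zeta\otimes L$.

\begin{lemma}\label{lem:V}
The modules $V_\zeta$ are rigid and pairwise nonisomorphic, and ${}^\sigma V_\zeta\simeq V_{\sigma(\zeta)}$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:equivariant}. Since $G_\zeta$ induces a triangle autoequivalence of the stable category,
\[
\Ext^1_C(V_\zeta,V_\zeta)\simeq\Ext^1_C(\Lambda\otimes L,\Lambda\otimes L)\simeq\Lambda\otimes\Ext^1_N(L,L)=0 .
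\]

Let $P\in\Kb(\proj\Lambda)$. A perfect complex $Q$ over $C$ is a bounded complex of injective modules, so $\Hom^i(P\otimes L,Q)=0$ for $i\gg0$. Thus, for $i\gg0$, we may replace $V_\zeta$ by the stably isomorphic complex $U_\zeta\otimes L$ and obtain
\[
\Hom^i(P\otimes L,V_\zeta)\simeq\bigoplus_j\Hom^j(P,U_\zeta)\otimes\Ext^{i-j}_N(L,L).
\]
By \eqref{eq:ext}, the sum of the dimensions over four consecutive large values of $i$ is $2\dim\Hom^*(P,U_\zeta)$. So $V_\zeta$ determines this number for every $P$, and Lemma~\ref{lem:distinct} shows that it determines $\zeta$.
\end{proof}

\begin{corollary}\label{cor:U}
Suppose that the $\sigma$-orbit of $\zeta$ has prime length $\ell>c(C)$. If ${}^\beta U_\zeta\simeq U_\zeta$ for a $\sigma^m$-semilinear automorphism $\beta$ of $\Lambda$, then $\ell$ divides $m$.
\end{corollary}

\begin{proof}
The $\sigma^m$-semilinear automorphism $\beta\otimes\sigma^m$ of $C$ fixes the isomorphism class of $U_\zeta\otimes L$, and hence that of $V_\zeta$. Apply Lemmas~\ref{lem:V} and~\ref{lem:semilinear}.
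\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
With the notation of Section~\ref{subsub:adr}, put $Y=M_\Lambda\otimes M_N$ and
\[
A=\End_C(Y)^{\op}\simeq\End_\Lambda(M_\Lambda)^{\op}\otimes\End_N(M_N)^{\op}.
\]
This algebra is basic, has a split $F$-form, and has finite global dimension. Let $r$ be the number of its simple modules. We can write
\[
Y=C\oplus(\Lambda\otimes L)\oplus Y',
\]
where the last two summands are defined over $F$ and have no projective summands. Let $Y'_\zeta$ be the module without projective summands which is stably isomorphic to $G_\zeta Y'$, and define
\[
B(\zeta)=\End_C(C\oplus V_\zeta\oplus Y'_\zeta)^{\op}.
\]
By Theorem~\ref{thm:hx}, $B(\zeta)$ is derived equivalent to $A$. A stable autoequivalence permutes the nonprojective indecomposable modules, so $B(\zeta)$ is basic with $r$ simple modules. By \eqref{eq:equivariant},
\begin{equation}\label{eq:B}
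{}^\sigma B(\zeta)\simeq B(\sigma(\zeta)).
\end{equation}

Now let $\ell>\max\{r,c(C),c(\Triv C)\}$ be prime. By Section~\ref{subsub:sigma}, we can choose $\zeta$ with a $\sigma$-orbit of length $\ell$. Write $B=B(\zeta)$.

\subsubsection{Finite global dimension}
Let $e,f\in B$ be the idempotents belonging to the summands $C$ and $V_\zeta$. Then $eBe=C$ and $eBf=V_\zeta$. By Lemma~\ref{lem:V}, this module is rigid and has a $\sigma$-orbit of length $\ell$. Equation \eqref{eq:B} shows that $o_\sigma(B)$ divides $\ell$, while Proposition~\ref{prop:transfer} shows that $\ell$ divides $o_\sigma(B)$. Thus $B_\ell=B$ has the required property for $A$.

\subsubsection{The symmetric case}
The algebra $\Triv B$ is basic with $r$ simple modules, and it is derived equivalent to $\Triv A$. We have $e(\Triv B)e=\Triv C$ and
\[
e(\Triv B)f=V_\zeta\oplus D\Hom_C(V_\zeta,C)\simeq\Triv C\otimes_CV_\zeta .
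\]
Here the action of $DC$ on the first summand is the natural isomorphism $DC\otimes_CV_\zeta\to D\Hom_C(V_\zeta,C)$.

Since $C$ is symmetric, $\Triv C\simeq C^2$ as a $C$-bimodule. The module $\widetilde V_\zeta=\Triv C\otimes_CV_\zeta$ therefore restricts to $V_\zeta^2$ over $C$, and
\[
\Ext^1_{\Triv C}(\widetilde V_\zeta,\widetilde V_\zeta)\simeq\Ext^1_C(V_\zeta,V_\zeta^2)=0 .
\]
By the Krull--Schmidt theorem and Lemma~\ref{lem:V}, the $\sigma$-orbit of $\widetilde V_\zeta$ has length $\ell$. As before, \eqref{eq:B} and Proposition~\ref{prop:transfer} give $o_\sigma(\Triv B)=\ell$. Thus $B_\ell=\Triv B$ has the required property for the symmetric algebra $\Triv A$.

In both cases, the assertion about fields of definition follows from \eqref{eq:degree}.\qed

\section{Mutation classes}\label{sec:mutation}

Mutations are defined by approximations and cones. They are therefore preserved by every triangle equivalence, whether or not it is $k$-linear.

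\subsection{Silting complexes}
Let $Q=Q'\oplus Q''$ be a basic silting complex. Its left mutation at $Q'$ replaces each indecomposable summand of $Q'$ by the cone of its minimal left $\add Q''$-approximation. Right mutation is the inverse operation \cite{AI12}. We do not require $Q'$ to be indecomposable.

\begin{proof}[Proof of Theorem~\ref{thm:mutation}(1)]
Let $A$ be either of the two algebras, with $r$ simple modules. For each large prime $\ell>r$, choose a tilting complex $Q_\ell$ over $A$ with $\End(Q_\ell)^{\op}\simeq B_\ell$. Suppose that $Q_\ell$ and $Q_{\ell'}$ lie in the same class for some $\ell\neq\ell'$.

Autoequivalences commute with mutation, so $Q_\ell$ is an iterated mutation of $\Psi Q_{\ell'}$ for a $k$-linear autoequivalence $\Psi$. Identify $\Kb(\proj A)$ with $\Kb(\proj B_{\ell'})$ so that $\Psi Q_{\ell'}$ corresponds to $B_{\ell'}$. We obtain an iterated mutation $Q$ of $B_{\ell'}$ with $\End(Q)^{\op}\simeq B_\ell$.

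Put $m=\ell'\cdot r!$. By \eqref{eq:fix}, $B_{\ell'}$ has a $\sigma^m$-semilinear automorphism $\beta$ fixing a complete set of primitive orthogonal idempotents. Twisting by $\beta$ fixes each indecomposable projective module up to isomorphism. By induction on the number of mutations, it fixes each indecomposable summand of $Q$. An isomorphism ${}^\beta Q\simeq Q$ now gives a $\sigma^m$-semilinear automorphism of $B_\ell$. Hence $\ell$ divides $\ell'\cdot r!$, a contradiction.
\end{proof}

\subsection{Exceptional sequences}
Our convention is that an exceptional sequence $(E_1,\dots,E_n)$ has $\Hom^*(E_j,E_i)=0$ for $j>i$.

Let $\Gamma=\End_\Lambda(M_\Lambda)^{\op}$, and let $e\in\Gamma$ be the idempotent belonging to the summand $\Lambda$. We identify
\[
\mathcal D_0=\Db(\modcat\Gamma)=\Kb(\proj\Gamma)=\Kb(\add M_\Lambda),
\]
so that $\Gamma e$ corresponds to $\Lambda$. By Lemma~\ref{lem:twist}, each $T_\zeta$ is an autoequivalence of $\mathcal D_0$.

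Let $(\Delta_1,\dots,\Delta_s)$ be the full exceptional sequence of standard $\Gamma$-modules. These modules are fixed by $\sigma$, since $\Gamma$ has a split $F$-form. The one-point extension $\Gamma[\Gamma e]$ has finite global dimension; let $\mathcal D$ be its bounded derived category. By \eqref{eq:ope},
\[
\mathbb E_\zeta=(T_\zeta^{-1}\Delta_1,\dots,T_\zeta^{-1}\Delta_s,P_\omega)
\]
is a full exceptional sequence in $\mathcal D$.

Call an exceptional sequence \emph{$m$-stable} if some $\sigma^m$-semilinear triangle autoequivalence of $\mathcal D$ fixes each of its members up to isomorphism. Shifts and mutations preserve this property. So do $k$-linear autoequivalences, by conjugation.

\begin{proposition}\label{prop:stable}
Suppose that the $\sigma$-orbit of $\zeta$ has prime length $\ell>c(C)$. Then $\mathbb E_\zeta$ is $m$-stable if and only if $\ell$ divides $m$.
\end{proposition}

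\begin{proof}
If $\ell\mid m$, then twisting by $\sigma^m$ fixes every member of $\mathbb E_\zeta$, by \eqref{eq:equivariant}.

Conversely, let $\Theta$ be a $\sigma^m$-semilinear autoequivalence fixing the members. It preserves $\mathcal D_0$ and fixes $P_\omega$. In the triangle $\Gamma e\to P_\omega\to I\to\Gamma e[1]$, the first term lies in $\mathcal D_0$ and the third lies in its right orthogonal. Such a triangle is unique up to isomorphism, so $\Theta(\Gamma e)\simeq\Gamma e$. The autoequivalence
\[
\Theta'=T_\zeta\,\Theta\,T_\zeta^{-1}
\]
of $\mathcal D_0$ therefore fixes every $\Delta_i$ and fixes $U_\zeta=T_\zeta(\Gamma e)$.

It follows that $\Theta'$ preserves the extension closure of the standard modules, and hence the Ext-projective objects of that closure. Thus $\Theta'(\Gamma)\simeq\Gamma$. On $\proj\Gamma$, the functor $\Theta'$ is then isomorphic to twisting by a $\sigma^m$-semilinear automorphism $\alpha$ of $\Gamma$.

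A bounded complex of projective modules is a convolution of its own terms and differentials. Such a convolution is unique up to isomorphism, because there are no negative extensions between projective modules \cite[Lemma~1.5]{Or97}. Consequently, $\Theta'P\simeq{}^\alpha P$ for every $P\in\mathcal D_0$. In particular, ${}^\alpha U_\zeta\simeq U_\zeta$.

The complex $U_\zeta$ generates the thick subcategory $\Kb(\add\Gamma e)$, so twisting by $\alpha$ preserves $\add\Gamma e$. Since $\Gamma$ is basic, we may compose $\alpha$ with an inner automorphism and assume that $\alpha(e)=e$. The restriction $\beta$ of $\alpha$ to $e\Gamma e=\Lambda$ then satisfies ${}^\beta U_\zeta\simeq U_\zeta$ in $\Kb(\proj\Lambda)$. Corollary~\ref{cor:U} gives $\ell\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mutation}(2)]
For each prime $\ell>c(C)$, choose a root of unity $\zeta_\ell$ with a $\sigma$-orbit of length $\ell$. By Proposition~\ref{prop:stable}, the least $m\geq1$ for which $\mathbb E_{\zeta_\ell}$ is $m$-stable is $\ell$. This number is unchanged by shifts, mutations and $k$-linear autoequivalences. The sequences $\mathbb E_{\zeta_\ell}$ therefore lie in pairwise distinct classes.
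\end{proof}

\end{document}
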